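\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}
\newenvironment{example}{\smallskip\par\noindent
\textbf{Example:\ }}{\hfill$\oslash$\smallskip\par\ignorespaces}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Do}{\mathcal{D}_{\omega}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}_M}
\newcommand{\zs}{\mathbf{0}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{Equivalence of the Hadamard and microlocal spectrum conditions
for causal fields in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

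\begin{document}

\maketitle

\begin{abstract}
We prove that a causal real scalar field on an analytic globally hyperbolic
spacetime satisfies the analytic microlocal spectrum condition for all $n$,
in the form used by Strohmaier and Witten, as soon as its two-point
distribution does. No commutation relations and no equation of motion are
assumed, so the field may be interacting. The Reeh-Schlieder property thus
follows from causality and a condition on the two-point distribution. The
corresponding statement in the smooth category is shown to be false. It
becomes true, on every globally hyperbolic spacetime and with light-like
immersions, when the two-point distribution solves a wave equation. In
dimension at least three the commutator is then central, and we obtain a
Jost-Schroer theorem in curved spacetime without symmetry or analyticity. We
also give a necessary and sufficient condition for the truncated $n$-point
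distributions of a Hadamard state to be smooth for $n\neq2$, which contains
the theorem of Sanders on generalised free fields.
\end{abstract}

\section{Introduction}

The physical states of a free field in curved spacetime can be selected by
the wave front set of their two-point distribution \cite{Radzikowski}. For
general fields Brunetti, Fredenhagen and K\"ohler \cite{BFK} proposed a
microlocal spectrum condition ($\mu$SC), which uses immersed graphs to
restrict the wave front sets of all $n$-point distributions. Its analytic
version implies the Reeh-Schlieder property \cite{SVW}. Strohmaier and Witten
\cite{SW1,SW2} observed that a weaker analytic condition, which we will call
the ordered $\mu$SC, suffices for this property and for the timelike tube
theorem. For general fields these works postulate one condition for each $n$.
One would like to know when the condition for $n=2$ implies the others.

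Sanders \cite{Sanders} proved that it does for generalised free fields,
i.e.~when the commutator of two fields is a multiple of the identity. In that
case the truncated $n$-point distributions with $n\neq2$ are even smooth,
resp.~analytic. Fewster \cite{Fewster} adapted this result to Bose and Fermi
fields governed by decomposable Green-hyperbolic operators. Both results rest
on scalar (anti-)commutation relations. These constrain all $n$-point
distributions and they fail for interacting fields, and even for the Wick
square of a free field. Sanders also left open whether such relations can be
derived in curved spacetime, as the Jost-Schroer theorem
\cite{Jost,Federbush,Pohlmeyer} does in the Wightman framework.

Here we replace the commutation relations by causality alone. Our main result,
theorem \ref{thm_analytic}, states that on an analytic spacetime a causal
state with an analytic Hadamard two-point distribution satisfies the ordered
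analytic $\mu$SC for all $n$. If the dimension is at least three and the
holonomy group is the full Lorentz group, this is exactly the condition of
\cite{BFK,SVW}. Examples show that the graph condition can fail on a flat
spacetime, and that the theorem has no smooth analogue, even for states in
Minkowski spacetime with the Reeh-Schlieder property.

Some further hypothesis is therefore needed in the smooth category. We show in
theorem \ref{thm_wave} that it can again be placed on the two-point
distribution alone: if this solves a wave equation, then so does the field,
and the $\mu$SC holds with light-like immersions. In dimension at least three
the commutator is then central. If the two-point distribution is that of a
free field, the canonical commutation relations hold up to a single central
factor (theorem \ref{thm_JS}), and this factor cannot be removed.

Several ideas are borrowed. The calculus of Hilbert space-valued distributions
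is due to \cite{SVW}, and the device of moving a field to either end of an
$n$-point distribution is that of \cite{Sanders}. The main theorem rests on a
quantitative form of the classical Reeh-Schlieder argument. The vanishing of
double commutators is a microlocal version of an argument with three on-shell
momenta that is familiar in Minkowski spacetime (cf.~\cite{Steinmann}; for
multiple commutators of Wightman fields see also \cite{Baumann}).

Section \ref{sec_QFT} fixes the notation and compares the spectrum conditions.
In section \ref{sec_Lie} we estimate $n$-point distributions in terms of
iterated commutators and extend the theorem of \cite{Sanders} to an
equivalence. Section \ref{sec_analytic} contains the main theorem and section
\ref{sec_examples} the counterexamples. Wave equations are treated in section
\ref{sec_JS}, and section \ref{sec_appl} lists some consequences and open
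questions.

\section{Scalar fields and spectrum conditions}\label{sec_QFT}

Throughout, $M$ is a connected, time-oriented, globally hyperbolic spacetime
of dimension $D\ge2$ and signature $+-\ldots-$. We write
$V^{\pm}\subset T^*M$ for the non-zero future, resp.~past pointing causal
covectors, $\Nu^{\pm}\subset V^{\pm}$ for the null ones,
$\Nu=\Nu^+\cup\Nu^-$, and $\zs$ for a zero section. The spacetime is called
analytic if the manifold and the metric are. Distributions are regarded as
generalised functions by means of the volume form. For computations in a chart
we pair them with test functions using Lebesgue measure.

A state $\omega$ is a normalised, continuous, positive functional on the
Borchers-Uhlmann algebra $\U=\oplus_nC_0^{\infty}(M^n)$. It has $n$-point
distributions $\omega_n$ and a GNS-quadruple $(\pi,\Hi,\Do,\Omega)$. We write
$\Phi$ for the hermitean field in this representation and set
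\[
\Psi_n(x_n,\ldots,x_1):=\Phi(x_n)\cdots\Phi(x_1)\Omega,\qquad
\Psi_0:=\Omega .
\]
The state is \emph{causal} if $[\Phi(f),\Phi(h)]=0$ whenever the supports of
$f$ and $h$ are causally disjoint. It is a \emph{generalised free field state}
if every $[\Phi(f),\Phi(h)]$ is a multiple of the identity. Truncated
expectation values of $A_1,\ldots,A_r\in\pi(\U)$ are defined recursively by
\begin{equation}\label{eqn_trunc}
\omega(A_r\cdots A_1)=\sum_{\mathcal{P}}\prod_{I\in\mathcal{P}}\omega^T(A_I),
\end{equation}
where $\mathcal{P}$ runs over the partitions of $\{1,\ldots,r\}$ and $A_I$
lists the $A_i$, $i\in I$, in their original order. Taking $A_i=\Phi(x_i)$
gives the distributions $\omega^T_r$.

Consider a point $p=(x_n,k_n;\ldots;x_1,k_1)\in T^*M^n\setminus\zs$. It
belongs to the set $\Gamma_n$ of \cite{BFK} if there is a finite graph with
vertices $1,\ldots,n$, and for each edge $e$ between $i$ and $j$ a piecewise
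smooth curve from $x_i$ to $x_j$ with a parallel covector field $\xi_e$ in
$V^+\cup\zs$, such that
\[
k_i=\sum_{e\ \mathrm{joins}\ i\ \mathrm{to}\ j>i}\xi_e(x_i)
-\sum_{e\ \mathrm{joins}\ i\ \mathrm{to}\ j<i}\xi_e(x_i).
\]
It belongs to $\Gamma_n^{ll}$ if the curves can be taken light-like or
constant. It belongs to $\Gamma_n^o$ if its rightmost non-zero covector is in
$V^+$ and its leftmost non-zero covector is in $V^-$.

\begin{definition}
A state satisfies the \emph{$\mu$SC}, the \emph{$\mu$SC with light-like
immersions} or the \emph{ordered $\mu$SC} if $WF(\omega_n)$ is contained in
$\Gamma_n$, $\Gamma_n^{ll}$ or $\Gamma_n^o$, respectively, for all $n$. It is
a \emph{Hadamard state} if $WF(\omega_2)\subset\Gamma_2^o=V^-\times V^+$. On
an analytic spacetime the analytic versions of these conditions are obtained
by replacing $WF$ by $WF_A$.
\end{definition}
The states satisfying the ordered analytic $\mu$SC are the analytic states of
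\cite{SW2}, section 4.1. By the next proposition our Hadamard states include
the generalised Hadamard states of \cite{Sanders}, which are defined by
$WF(\omega_2)\subset\Gamma_2$.

\begin{proposition}\label{prop_cones}
We have $\Gamma_n\subset\Gamma_n^o$. Equality holds if $D\ge3$ and the
holonomy group of $M$ contains $SO^+(1,D-1)$.
\end{proposition}
\begin{proof*}
Let $a$ and $b$ be the smallest and the largest index with $k_i\neq0$. If
$p\in\Gamma_n$, induction on $i$ shows that all edges at vertices $i<a$ carry
zero covectors, so $k_a\in V^+$. Similarly $k_b\in V^-$.

Now let $p\in\Gamma_n^o$, so that $a<b$. For $a<i<b$ write $k_i$ as a
difference of two sums of elements of $\Nu^+$. Join $i$ to $b$ by one edge for
each term of the first sum and to $a$ by one edge for each term of the second.
Add two edges from $a$ to $b$. An element of $V^+$ is a sum of any prescribed
number $\ge2$ of elements of $\Nu^+$, so we can distribute $k_a$ and $-k_b$
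over the edges at $a$ and $b$. Each edge now has an element of $\Nu^+$
prescribed at both ends. By the assumption on the holonomy any two such
elements are related by parallel transport along some curve.
\end{proof*}
By the Ambrose-Singer theorem the holonomy assumption holds whenever the
curvature operator on two-forms is invertible at one point, as it is in de
Sitter and Schwarzschild spacetimes.

Let $\Psi$ be an $\Hi$-valued distribution. In a chart around $x_0$, with a
cut-off function $\theta$ equal to $1$ near $x_0$, we define wave packets
\[
g_{x,\xi,\lambda}(y):=\theta(y)e^{-\lambda(y-x)^2/2-i\lambda\xi\cdot y},
\qquad\lambda\ge1 .
\]
For $\xi_0\neq0$ the point $(x_0,\xi_0)$ is outside $WF(\Psi)$,
resp.~$WF_A(\Psi)$, iff $\|\Psi(g_{x,\xi,\lambda})\|$ is
$O(\lambda^{-\infty})$, resp.~$O(e^{-c\lambda})$ with $c>0$, uniformly for
$(x,\xi)$ near $(x_0,\xi_0)$ (see \cite{Folland,Martinez} and section 2 of
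\cite{SW1}). A change of $\theta$ only adds exponentially small terms. For
both wave front sets, $(x,k)$ is singular for $\Psi$ iff $(x,-k;x,k)$ is
singular for the kernel $\langle\Psi,\Psi\rangle$ (\cite{SVW}, propositions
2.2 and 2.6). A state is therefore Hadamard iff $WF(\Psi_1)\subset V^+$, and
likewise in the analytic case. The wave front sets of the scalar distributions
$\langle\chi,\Psi\rangle$, $\chi\in\Hi$, are contained in that of $\Psi$. By
the uniform boundedness principle $WF(\Psi)$ is the closure of their union.

\begin{lemma}\label{lem_left}
Let $A$ and $B$ be linear combinations of products of fields, in two disjoint
sets of variables, with each variable occurring once in each product. If
$p\notin WF(B\Omega)\cup\zs$, then $(p',p)\notin WF(AB\Omega)$ for every $p'$.
The same holds for $WF_A$.
\end{lemma}
\begin{proof*}
Smear $A$ and $B$ with wave packets and use
$\|AB\Omega\|^2\le\|A^*AB\Omega\|\,\|B\Omega\|$. The first factor is
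polynomially bounded in $\lambda$, because each $\Psi_n$ has locally finite
order.
\end{proof*}

\section{Iterated commutators}\label{sec_Lie}

A \emph{Lie monomial} $L$ in the variables $x_i$, $i\in I$, is an iterated
commutator of the $\Phi(x_i)$ in which each variable occurs once. Its length
is $|I|$, so the field itself has length one. We have
$L(f)^*=\pm L(\bar f)$, and we set $\tilde L:=L-\omega(L)$. For
$p\in T^*M^n$ we let $p_I$ denote the components with indices in $I$. In this
section causality is not assumed.

\begin{proposition}\label{prop_PBW}
For any state and any $p\in WF(\Psi_n)$ there is a partition of
$\{1,\ldots,n\}$ such that each block $I$ has $p_I\in\zs$ or
$p_I\in WF(L\Omega)$ for some Lie monomial $L$ in the variables of $I$.
\end{proposition}
\begin{proof*}
Suppose that every partition has a block violating this condition. We show by
induction on $r$ that $p\notin WF(L_r\cdots L_1\Omega)$ whenever the variables
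of the Lie monomials $L_1,\ldots,L_r$ partition $\{1,\ldots,n\}$. Choose an
$L_j$ that belongs to a violating block and commute it to the right end. The
commutator terms are products of $r-1$ Lie monomials, and the remaining term
is regular at $p$ by lemma \ref{lem_left}. The case $r=n$ contradicts
$p\in WF(\Psi_n)$.
\end{proof*}

The same rearrangement identifies the exact hypothesis for theorem 4.2 of
\cite{Sanders}.

\begin{theorem}\label{thm_trunc}
For a Hadamard state the following are equivalent:
\begin{enumerate}
\item $\omega^T_n$ is smooth for all $n\neq2$;
\item $\tilde L\Omega$ is smooth for the Lie monomials of length two, and
$L\Omega$ is smooth for those of length at least three.
\end{enumerate}
The same holds with analytic in place of smooth for analytic Hadamard states.
\end{theorem}
For a generalised free field state all the distributions in the second
condition vanish.
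\begin{proof*}
For adjacent arguments we have
\begin{equation}\label{eqn_swap}
\omega^T(\ldots,A,B,\ldots)-\omega^T(\ldots,B,A,\ldots)
=\omega^T(\ldots,[A,B],\ldots).
\end{equation}
This follows by induction from (\ref{eqn_trunc}), because the partitions that
separate $A$ from $B$ cancel in the difference. Recall also that a truncated
expectation value with at least two arguments does not change when a multiple
of the identity is added to one of them.

Assume the first condition and let $L$ have length $m\ge2$. By
(\ref{eqn_swap}) the kernel
$\langle\tilde L\Omega,\tilde L\Omega\rangle=\omega^T(L^*,L)$ is a linear
combination of copies of $\omega^T_{2m}$ with permuted arguments. Hence
$\tilde L\Omega$ is smooth. Similarly $\omega(L)$ is a combination of copies
of $\omega^T_m$, so it is smooth for $m\ge3$.

Assume the second condition. The distribution $\omega_1$ is real and has its
wave front set in $V^+$, so it is smooth. Consequently, for every Lie monomial
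$L$ and every non-zero point $q$, at least one of $\pm q$ is outside
$WF(\tilde L\Omega)$. Let $n\ge3$ and $p\in T^*M^n\setminus\zs$. We show by
induction on $r$ that $\omega^T(L_r,\ldots,L_1)$ is regular at $p$ whenever
the variables of the $L_j$ partition $\{1,\ldots,n\}$. For $r=1$ this is
assumed. For $r\ge2$ choose an $L_j$ whose block $I$ has $p_I\notin\zs$. If
$p_I\notin WF(\tilde L_j\Omega)$, move $L_j$ to the right end using
(\ref{eqn_swap}) and the induction hypothesis, and replace it by
$\tilde L_j$. The result is a combination of tensor products of expectation
values, and each of these products has a factor $\omega(A\tilde L_j)$. By the
Cauchy-Schwarz inequality it is regular at $p$. If instead
$-p_I\notin WF(\tilde L_j\Omega)$, move $L_j$ to the left end. The case $r=n$
shows that $\omega^T_n$ is smooth. Both arguments apply verbatim to $WF_A$.
\end{proof*}

\section{Equivalence of the Hadamard and microlocal spectrum conditions on
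analytic spacetimes}\label{sec_analytic}

The idea is that a localised operator which almost annihilates $\Omega$ also
almost annihilates the vectors created in a causally disjoint region. The
following lemma spreads this smallness over the whole spacetime without losing
the exponential rate.

\begin{lemma}\label{lem_prop}
Let $\Psi$ be an $\Hi$-valued distribution on a connected analytic manifold
$X$. Suppose that there is a continuous, nowhere vanishing vector field $e$
with $k(e(x))>0$ for all $(x,k)\in WF_A(\Psi)$. Let $O\neq\emptyset$ be open
and relatively compact in a chart, and fix $a>0$ and $l\in\mathbb{N}$. Call a
pair $(\chi,\lambda)\in\Hi\times[1,\infty)$ admissible if $\|\chi\|\le1$ and
\[
|\langle\chi,\Psi(h)\rangle|\le e^{-a\lambda}\|h\|_{C^l}
\quad\mbox{for all }h\in C_0^{\infty}(O).
\]
Then for every $x_0\in X$, and any chart and cut-off around $x_0$, there are
$C,c,\delta>0$ such that
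\[
|\langle\chi,\Psi(g_{x,\xi,\lambda})\rangle|\le Ce^{-c\lambda}
\]
for all admissible pairs and all $(x,\xi)$ with $|x-x_0|+|\xi|<\delta$.
\end{lemma}
\begin{proof*}
Put $v_{\chi}:=\langle\chi,\Psi\rangle$. The constants below do not depend on
the admissible pair.

\emph{Step 1: holomorphic extension.} In a chart around any point choose a
small ball $U$ and a narrow open convex cone $\Lambda$ which contains $e(x)$
for all $x\in U$. By \cite{Hoermander}, theorem 8.4.15, for each $\chi\in\Hi$
there is a $j\in\mathbb{N}$ such that $v_{\chi}|_U$ is the boundary value of a
holomorphic function $F_{\chi}$ on the wedge
\[
\mathcal{W}=\{x+iy\,|\ x\in U,\ y\in\Lambda,\ |y|<1/j\},
\]
with $|F_{\chi}(x+iy)|\le j|y|^{-j}$. For fixed $j$ the vectors $\chi$ with
this property form a convex symmetric set. It is closed by Montel's theorem
and \cite{Hoermander}, theorem 3.1.15. By Baire's theorem one of these sets is
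a neighbourhood of $0$. Thus there is a single wedge $\mathcal{W}$ on which
\begin{equation}\label{eqn_tempered}
|F_{\chi}(x+iy)|\le C|y|^{-j}\qquad\mbox{for all }\|\chi\|\le1 .
\end{equation}
By the proof of the same theorem 3.1.15, the $F_{\chi}(\cdot+iy)$ are bounded
as distributions of order $j+1$, uniformly in $\chi$ and in small
$y\in\Lambda$.

Call such a wedge \emph{small} if $|F_{\chi}|\le Ce^{-c\lambda}$ on each of
its compact subsets for all admissible pairs, with $C,c>0$ depending on the
subset. By (\ref{eqn_tempered}) and the three-circles theorem it suffices to
have this bound on one non-empty open subset.

\emph{Step 2: all wedges are small.} First let $U\subset O$. Let
$\varphi\in C_0^{\infty}(U')$ with $U'$ a smaller concentric ball, and let $y$
range over a compact ball in $\Lambda$ close to the origin. The function
\[
H(\zeta):=\int F_{\chi}(x+\zeta y)\varphi(x)\,dx
\]
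is holomorphic on the half-disc $|\zeta|<2$, $\mathrm{Im}\,\zeta>0$, and
continuous on its closure. With $l'=\max(l,j+1)$ it is bounded by
$C\|\varphi\|_{C^{l'}}$. On the diameter it equals
$v_{\chi}(\varphi(\cdot-\zeta y))$, which is bounded by
$e^{-a\lambda}\|\varphi\|_{C^{l'}}$. The two-constants theorem gives
$|H(i)|\le Ce^{-c\lambda}\|\varphi\|_{C^{l'}}$. The mean value property, with
a smooth radial weight, turns this into a pointwise bound on an open subset of
$\mathcal{W}$. So this wedge is small.

Next suppose that the edges $U$ of two wedges have a point $x$ in common.
Extend the change of coordinates holomorphically. Both cones contain $e(x)$,
so the wedges contain a common smaller wedge. There the two functions
$F_{\chi}$ have the same boundary value and hence agree (\cite{Hoermander},
theorem 3.1.15 and the proof of theorem 8.5.1). If one of the wedges is small,
so is the other. As $X$ is connected, all wedges are small.

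\emph{Step 3: return to the real domain.} Take a wedge at $x_0$ in the given
chart. We may assume that $\supp\theta\subset U$ and that $e:=e(x_0)$ has unit
length. For $y\in\supp\theta$ consider $\zeta\mapsto F_{\chi}(y+\zeta e)$ on
the half-disc $|\zeta-i\epsilon/2|<\varrho$, $\mathrm{Im}\,\zeta>\epsilon/2$,
where $\varrho$ is small and fixed and $0<\epsilon\ll\varrho$. This function
is bounded by $C\epsilon^{-j}$. On the middle third of the arc it is bounded
by $Ce^{-c\lambda}$, uniformly in $\epsilon$. The harmonic measure of that
part of the arc at $i\epsilon$ is at least a constant times $\epsilon$. Hence
\begin{equation}\label{eqn_linear}
|F_{\chi}(y+i\epsilon e)|\le C_{\epsilon}e^{-b\epsilon\lambda},
\qquad y\in\supp\theta,
\end{equation}
with $b>0$ independent of $\epsilon$. Now put
$G(z):=e^{-\lambda(z-x)^2/2-i\lambda\xi\cdot z}$ and
\[
I(s):=\int(F_{\chi}G)(y+ise)\,\theta(y)\,dy ,
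\]
so that $I(0+)=v_{\chi}(g_{x,\xi,\lambda})$. We have
$|G(y+ise)|\le e^{\lambda(-|y-x|^2/2+s^2/2+s|\xi|)}$, and (\ref{eqn_linear})
gives
\[
|I(\epsilon)|\le C_{\epsilon}e^{\lambda\epsilon(-b+\epsilon/2+|\xi|)}.
\]
Furthermore $I'(s)=-i\int(F_{\chi}G)(y+ise)\,\partial_e\theta(y)\,dy$. If $x$
is near $x_0$, its distance to $\supp d\theta$ is at least some $r>0$. The
uniform distributional bound of step 1 then yields
\[
|I'(s)|\le C\lambda^{j+1}e^{\lambda(-r^2/2+\epsilon^2/2+\epsilon|\xi|)},
\qquad0<s\le\epsilon .
\]
Both bounds are exponentially small once $\epsilon$ and $|\xi|$ are small
enough.
\end{proof*}

\begin{theorem}\label{thm_analytic}
A causal state on an analytic spacetime is an analytic Hadamard state if and
only if it satisfies the ordered analytic $\mu$SC. More precisely, if
$WF_A(\Psi_1)\subset V^+$, then for every $n$ the rightmost non-zero covector
of each point of $WF_A(\Psi_n)$ lies in $WF_A(\Psi_1)$.
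\end{theorem}
\begin{proof*}
It suffices to prove the last statement. Indeed,
$WF_A(\omega_n)\subset WF_A(\Psi_n)$, and the condition on the leftmost
covector follows from
$\overline{\omega_n}(x_n,\ldots,x_1)=\omega_n(x_1,\ldots,x_n)$.

We use induction on $n$, the case $n=1$ being trivial. Assume the statement
for $n$. Consider a non-zero point $(y_0,\eta_0;x_0,\xi_0)\in T^*(M\times M^n)$
whose rightmost non-zero covector is not in $WF_A(\Psi_1)$. If $\xi_0\neq0$,
the point is regular for $\Psi_{n+1}$ by the induction hypothesis and lemma
\ref{lem_left}. So let $\xi_0=0$, $\eta_0\neq0$ and
$(y_0,\eta_0)\notin WF_A(\Psi_1)$.

We first check that lemma \ref{lem_prop} applies to $\Psi_n$ on $X=M^n$. Let
$\tau$ be a continuous section of $V^+$ and add the rays through
$(0,\ldots,0,\tau(x_1))$ to $WF_A(\Psi_n)$. The result is a closed conic set
with non-empty fibres. Each fibre lies in the convex cone of covectors whose
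rightmost non-zero entry is in $V^+$, and this cone does not contain $0$.
Hence the convex hull of the unit covectors of the fibre is a compact set that
avoids $0$, and some vector is positive on it. This vector remains positive on
nearby fibres, and a partition of unity produces the field $e$.

Choose a neighbourhood $U$ of $y_0$ and a non-empty open set $O_1\subset M$,
relatively compact in a chart, which are causally disjoint. Put $O:=O_1^n$,
\[
B:=\Phi(g_{y,\eta,\lambda}),\qquad f:=g_{x,\xi,\lambda},\qquad
\chi:=B^*B\Psi_n(f),
\]
where the first packet is cut off inside $U$. For $(y,\eta)$ near
$(y_0,\eta_0)$ we have $\|B\Omega\|\le Ce^{-a\lambda}$ with $a>0$. For
$h\in C_0^{\infty}(O)$ causality gives $B\pi(h)=\pi(h)B$, and therefore
\[
\langle\chi,\Psi_n(h)\rangle=\langle\pi(h)^*B\Psi_n(f),B\Omega\rangle .
\]
Since $\Psi_{n+2}$ and $\Psi_{2n+1}$ have locally finite order, there are
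$C_1$ and $l$ such that
\[
\|\chi\|\le C_1\lambda^l,\qquad
|\langle\chi,\Psi_n(h)\rangle|\le C_1\lambda^le^{-a\lambda}\|h\|_{C^l},
\]
uniformly for $(y,\eta;x,\xi)$ in a fixed neighbourhood of
$(y_0,\eta_0;x_0,0)$. Thus the pairs $(\chi/(C_1\lambda^l),\lambda)$ are
admissible. For $|x-x_0|+|\xi|<\delta$ lemma \ref{lem_prop} gives
\[
\|\Psi_{n+1}(g_{y,\eta,\lambda}\otimes g_{x,\xi,\lambda})\|^2
=\langle\chi,\Psi_n(f)\rangle\le CC_1\lambda^le^{-c\lambda}.
\]
Hence $(y_0,\eta_0;x_0,0)\notin WF_A(\Psi_{n+1})$.
\end{proof*}

\begin{corollary}\label{cor_analytic}
Let $\omega$ be a causal analytic Hadamard state.
\begin{enumerate}
\item It has the Reeh-Schlieder property: $\Omega$ is cyclic for the
polynomial algebra of every non-empty open region.
\item If $D\ge3$ and the holonomy group contains $SO^+(1,D-1)$, it satisfies
the analytic $\mu$SC.
\item Every unit vector in $\Do$ defines a state that satisfies the smooth
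ordered $\mu$SC, and in particular a Hadamard state.
\end{enumerate}
\end{corollary}
\begin{proof*}
The first item follows as in \cite{SVW,SW1}. In our notation, let $\chi$ be a
unit vector orthogonal to all $\Psi_n(h)$ with $h$ supported in $O_1^n$. Then
$(\chi,\lambda)$ is admissible for all $\lambda$, so every $F_{\chi}$ vanishes
by step 2 above. Hence $\langle\chi,\Psi_n\rangle=0$ for all $n$, which is
absurd. The second item follows from proposition \ref{prop_cones}. The third
follows from $WF\subset WF_A$ and \cite{Hoermander}, theorem 8.2.12, because
smearing variables with test functions only retains points where their
covectors vanish.
\end{proof*}

\section{Two counterexamples}\label{sec_examples}

The first example shows that $\Gamma_n^o$ cannot be replaced by $\Gamma_n$ in
theorem \ref{thm_analytic} without some assumption on the spacetime.

\begin{example}
We construct a causal state on a flat spacetime with
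$WF_A(\omega_2)\subset\Gamma_2$ and $WF(\omega_3)\not\subset\Gamma_3$. Let
$M=\{x^1>|x^0|\}$ be a wedge in three-dimensional Minkowski spacetime and let
$\phi$ be the massless free field in four dimensions, in the vacuum state.
Embed $M$ isometrically by $\iota(x)=(x^0,x^1,x^2,0)$ and by
$\kappa(x)=(x^0,0,x^2,x^1)$. The embeddings are timelike, so $\phi$ can be
pulled back. Let $\sigma=\pm1$ be an independent classical sign of mean zero
and set
\[
\Phi:=\phi\circ\iota+\sigma\,\phi\circ\kappa+\sigma .
\]
For $x,y\in M$ we have
\[
s(x,y):=(\iota x-\kappa y)^2=(x^0-y^0)^2-(x^1)^2-(y^1)^2-(x^2-y^2)^2<(x-y)^2,
\]
so $\Phi$ is causal. Its two-point distribution is $1$ plus twice the
restriction of that of $\phi$. It is translation invariant and satisfies the
spectrum condition, so $WF_A(\omega_2)\subset\Gamma_2$. On the other hand,
\[
\omega_3(x_3,x_2,x_1)=Y(x_3,x_2)+Y(x_3,x_1)+Y(x_2,x_1),
\]
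where $Y$ is a non-zero multiple of a boundary value of $1/s$. The
hypersurface $s=0$ meets $M^2$, for instance at $x=(2^{-1/2},1,0)$,
$y=(-2^{-1/2},1,0)$. Its conormals have $k_x+k_y\neq0$, because
$\partial_{x^1}s+\partial_{y^1}s<0$. Choosing $x_3$ spacelike to $x$ and $y$
we obtain a point of $WF(\omega_3)$ whose covectors have a non-zero sum. On
$\Gamma_3$ this sum vanishes, since parallel transport in $M$ is trivial.
\end{example}

The second example shows that analyticity is essential in theorem
\ref{thm_analytic}, and that the Reeh-Schlieder property cannot take its
place.

\begin{example}
We construct a causal state in Minkowski spacetime which has the
Reeh-Schlieder property and satisfies $WF(\omega_2)\subset\Gamma_2^{ll}$, but
$WF(\omega_4)\not\subset\Gamma_4^o$.

Let $\phi$ be a free field with Klein-Gordon operator $K$ of positive mass, in
the representation of a quasi-free KMS-state with vector $\Omega$. This is a
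Hadamard state with the Reeh-Schlieder property \cite{SVW}. Applying the
modular conjugation to two canonically conjugate smeared fields, we obtain
self-adjoint operators $\hat q,\hat p$ that satisfy the Weyl relations. Their
bounded functions commute with $\phi$, and each has a non-degenerate centred
Gaussian distribution in $\Omega$. Put
\[
b_0:=\mathrm{sign}(\hat p),\qquad
b_j:=1_{[j-1,j)}(|\hat q|)\quad(j\ge1).
\]
Then $\|b_j\Omega\|=O(j^{-\infty})$. The operator $e^{is\hat q}$ shifts
$\hat p$ by $\pm s$, so
$\|(e^{is\hat q}b_0e^{-is\hat q}-b_0)\Omega\|$ is of exact order $|s|^{1/2}$
as $s\to0$. As $\Omega$ is in the domain of $\hat q$, it follows that
$b_0\Omega$ is not. Hence $\|b_jb_0\Omega\|$ is not $O(j^{-\infty})$.

Let $v(x)=\exp(-1/(1-|x|^2))$ on the Euclidean unit ball and $v=0$ elsewhere.
With $e_0,e_1$ the unit vectors in time and in one space direction, put
$v_0(x):=v(x-10e_0)$ and $v_j(x):=v(10j^2(x-e_1/j))$ for $j\ge1$. These
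functions have disjoint supports, and every point of $\supp v_0$ is timelike
to every point of the other supports. Define
\[
\Phi(x):=\phi(x)+v_0(x)b_0+B(x),\qquad B(x):=\sum_{j\ge1}v_j(x)b_j ,
\]
and let $\omega$ be given by the expectation values in $\Omega$. The $b_j$
with $j\ge1$ commute with each other, so $\omega$ is causal.

The vector $R(x)\Omega$, where $R:=\Phi-\phi$, depends smoothly on $x$, by the
decay of $\|b_j\Omega\|$. The distribution
$\omega(\phi(x)R(y))=\omega(R(y)\phi(x))$ is smooth too, since a singular
point would have $k_y=0$ and $k_x\in\Nu^-\cap\Nu^+$. So $\omega_2$ differs
from the thermal two-point distribution by a smooth function.

Every non-empty open set contains a non-empty open set $O$ on which either
$\Phi=\phi$, or $\Phi=\phi+v_jb_j$ with $v_j>0$ for a single $j\ge0$. In the
second case $Kv_j$ does not vanish identically on $O$, because $v_j$ is
analytic where it is positive and $K$ has no compactly supported solutions.
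Hence $b_j=\Phi(Kg)$ for a real $g\in C_0^{\infty}(O)$. In both cases the
polynomial algebra of $\Phi$ in $O$ contains that of $\phi$. This proves the
Reeh-Schlieder property, and it shows that $b_0=\Phi(h)$ for a real test
function $h$.

Near $x=0$ we have $\Phi(x)\Phi(h)\Omega=b_0\phi(x)\Omega+B(x)b_0\Omega$. The
wave front set of the first term lies in $\Nu^+$. If the second term were
smooth near $0$, it would vanish to infinite order there, as $0$ is a limit of
open sets on which $B=0$. This contradicts
$\|B(e_1/j)b_0\Omega\|=v(0)\|b_jb_0\Omega\|$. Moreover, the wave front set of
the second term is invariant under $k\mapsto-k$, because
$\|B(f)\psi\|=\|B(\bar f)\psi\|$ for all $\psi$. Thus
$WF(\Phi(\cdot)\Phi(h)\Omega)$ contains a point $(0,k)$ with $k\notin V^+$.
Then $(0,-k;0,k)\in WF(\omega_4(h,\cdot,\cdot,h))$, so $WF(\omega_4)$ contains
a point $(y,0;0,-k;0,k;y',0)\notin\Gamma_4^o$.
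\end{example}

\section{The Jost-Schroer theorem in curved spacetime}\label{sec_JS}

We now return to smooth spacetimes. Write $M=\R\times\Sigma$ with a metric of
the form $\beta\,dt^2-h_t$, such that the level sets of $t$ are Cauchy
surfaces \cite{Bernal}. We use charts adapted to this splitting, write
$k=(k_0,\vec k)$ for covectors, and normalise the norm $|\vec k|$ so that
$\Nu^{\pm}=\{\pm k_0=|\vec k|>0\}$.

Let $Q=P_1\cdots P_r$ be a product of scalar normally hyperbolic operators
with smooth real coefficients. This covers the Klein-Gordon operator and also
fields with finitely many masses. The characteristic set of $Q$ is $\Nu$, and
$Q$ has no non-zero solutions supported in $\{\pm t\ge c\}$. Composing the
Green operators of the factors \cite{BGP} gives retarded and advanced Green
operators $G^{\pm}$ for $Q$. We put $E:=G^+-G^-$. The wave front relation of
$E$ only relates null covectors on the same bicharacteristic. For $r=1$ this is
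\cite{DH}, theorem 6.5.3, which also gives
$E:H^s_{\mathrm{comp}}\to H^{s+1}_{\mathrm{loc}}$. For $r>1$, composition
shows that the wave front relations of $G^{\pm}$ lie in the union of this
relation and the diagonal, and $QE=0$ removes the non-null points.

For each inextendible null geodesic $\gamma$ fix a parallel covector field
$\xi_{\gamma}\in\Nu^+$ dual to its tangent. Put $a_{\gamma}(x,k):=a$ if $x$
lies on $\gamma$ and $k=a\xi_{\gamma}(x)$, and $a_{\gamma}(x,k):=0$ otherwise.
We define
\[
\Xi_n:=\Big\{p\in(\Nu\cup\zs)^n\,\Big|\
\sum_{i=1}^na_{\gamma}(x_i,k_i)\ge0\mbox{ for all }\gamma\Big\}.
\]
This set is closed. To see this, transport the covectors along their geodesics
to $t=0$, which is a continuous and homogeneous operation. The condition then
says that the covectors on each common line add up to an element of
$\Nu^+\cup\zs$, and this persists in limits.

For $m\ge2$ we call $u\in\mathcal{D}'(M^m)$ \emph{local} if it vanishes near
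every point with $t(x_1)=\ldots=t(x_m)$ that is not on the total diagonal
$\Delta$. In a causal state all matrix elements of Lie monomials of length
$m\ge2$ are local. Indeed, near such a point the fields split into two
non-empty, mutually commuting families, and by induction on its length a Lie
monomial that involves both families vanishes.

We write $Q_i$ for $Q$ acting on $x_i$, and $\Theta$ for the characteristic
function of the set where $t(x_i)>t(x_1)$ for all $i\ge2$.

\begin{lemma}\label{lem_rho}
Let $u$ be local with $Q_iu=0$ for $i\ge2$. Then
$\rho:=Q_2\cdots Q_m(\Theta u)$ is well defined and supported in $\Delta$, and
$u=(1\otimes E\otimes\cdots\otimes E)\rho$.
\end{lemma}
\begin{proof*}
The points of $WF(\Theta)$ have covectors $\tau_i\,dt$ with $\sum\tau_i=0$.
One of those with $i\ge2$ is timelike, whereas on $WF(u)$ they are null or
zero. So $\Theta u$ is well defined. Where $t(x_i)\neq t(x_1)$, the function
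$\Theta$ is locally independent of $x_i$, so $Q_i(\Theta u)=0$. Together with
locality this gives $\supp\rho\subset\Delta$.

For signs $\sigma_2,\ldots,\sigma_m$ let $u_{\sigma}$ be the product of $u$
with the characteristic function of the set where $\sigma_i(t(x_i)-t(x_1))>0$
for all $i\ge2$. Then $Q_2\cdots Q_mu_{\sigma}=(\prod\sigma_i)\rho$. After
smearing in $x_1$, the support of $u_{\sigma}$ has each $\sigma_it(x_i)$
bounded below. Uniqueness in each variable gives
$u_{\sigma}=(\prod\sigma_i)(1\otimes G^{\sigma_2}\otimes\cdots\otimes
G^{\sigma_m})\rho$. Now sum over the signs.
\end{proof*}
In the coordinates $x_1$ and $z=(x_2-x_1,\ldots,x_m-x_1)$ we can locally write
$\rho$ as a finite sum with distributional coefficients (\cite{Hoermander},
theorem 2.3.5):
\begin{equation}\label{eqn_rho}
\rho=\sum_{\alpha}c_{\alpha}(x_1)\,\partial^{\alpha}\delta(z).
\end{equation}

\begin{lemma}\label{lem_local}
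Let $u$ be local with $Q_iu=0$ for all $i$.
\begin{enumerate}
\item If $u$ is smooth, or if $m\ge3$ and $D\ge3$, then $u=0$.
\item If $m=2$ and $D\ge3$, the coefficients $c_{\alpha}$ are smooth.
\item If no point of $WF(u)$ has all its covectors in $\Nu^-$, then
$WF(u)\subset\Xi_m$.
\end{enumerate}
\end{lemma}
\begin{proof*}
For $w\in M$ let $R_w\subset T_w^*M$ be the union of the fibres of the
$WF(c_{\alpha})$, together with $0$ if $(w,\ldots,w)\in\supp\rho$. We claim
that a non-zero covector $(l_1,\ldots,l_m)$ at $(w,\ldots,w)$ is in $WF(\rho)$
iff $\sum l_i\in R_w$. With a cut-off $\varphi(x_1)$, the Fourier transform of
$\varphi\rho$ is
$\sum_{\alpha}\widehat{\varphi c_{\alpha}}(\kappa)(i\zeta)^{\alpha}$, where
$\kappa=\sum l_i$ and $\zeta=(l_2,\ldots,l_m)$. This shows the ``only if''
part. Conversely, suppose that this transform decays rapidly in a conic
neighbourhood of $(\kappa',\zeta')$. If $\kappa'\neq0$, its value at
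$(\lambda\kappa,\lambda\zeta)$ is a polynomial in $\zeta$ of bounded degree
that is $O(\lambda^{-\infty})$ on an open set. So its coefficients are
$O(\lambda^{-\infty})$, uniformly for $\kappa$ near $\kappa'$, and
$\kappa'\notin R_w$. If $\kappa'=0$, its value at $(\kappa,\lambda\zeta)$, for
any fixed $\kappa$ and $\zeta$ near $\zeta'$, is a polynomial in $\lambda$
that tends to zero. Hence $\varphi\rho=0$. This proves the claim.

We also have
$WF(\rho)\subset WF(\Theta u)\subset(WF(u)\cup\zs)+(WF(\Theta)\cup\zs)$, and
adding a point of $WF(\Theta)$ changes neither the spatial components nor the
sum of the covectors. We conclude:
\begin{itemize}
\item[$(*)$] If $\kappa\in R_w$ and $q_1+\ldots+q_m=\vec\kappa$, with
$\kappa,q_1,\ldots,q_m$ not all zero, then $WF(u)$ contains a point over
$(w,\ldots,w)$ with $\vec k_i=q_i$ and $\sum k_i=\kappa$. In particular
$\kappa_0=\sum\pm|q_i|$ for some choice of signs.
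\end{itemize}

1. If $u\neq0$, then $0\in R_w$ for some $w$ by lemma \ref{lem_rho}. By $(*)$,
$u$ is not smooth. If $m,D\ge3$, take $q_1,q_2$ linearly independent,
$q_3=-q_1-q_2$ and the other $q_i$ zero. Then $\sum\pm|q_i|\neq0$ by the
strict triangle inequality, contradicting $(*)$.

2. Let $0\neq\kappa\in R_w$. By $(*)$, $\kappa_0=\pm|q|\pm|\vec\kappa-q|$ for
every $q$. Letting $q\to\infty$ orthogonally to $\vec\kappa$ gives
$\kappa_0=0$. Then $q=0$ gives $\vec\kappa=0$, a contradiction.

3. Let $0\neq\kappa\in R_w$. Taking $q_1=\vec\kappa$ and the other $q_i$ zero
shows that $\kappa$ is null. Taking all $q_i=\vec\kappa/m$ then forces
$k_i=\kappa/m$ for all $i$. By assumption $\kappa\in\Nu^+$.

Now let $p\in WF(u)$. We apply \cite{Hoermander}, theorem 8.2.13, to the
formula for $u$ in lemma \ref{lem_rho}. It shows that each non-zero $k_i$ can
be transported along its null geodesic to a covector $k_i'$ at $x_1$ in such a
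way that $(k_1',\ldots,k_m')\in WF(\rho)$. Here $k_1'=k_1$, and $k_i'=0$ if
$k_i=0$. Hence $\sum k_i'\in R_{x_1}\subset\Nu^+\cup\zs$. If $D\ge3$, then
$m=2$ and $k_1'+k_2'=0$ by the first two items, so $p\in\Xi_2$. If $D=2$,
exactly two null geodesics pass through $x_1$. The numbers
$\sum_ia_{\gamma}(x_i,k_i)$ for these two geodesics are the components of
$\sum k_i'$ in the basis of the two $\xi_{\gamma}$, so they are non-negative.
\end{proof*}

The next lemma will replace the Reeh-Schlieder theorem. It implies that a
local solution cannot have only positive frequencies. Here $m=2$ and
$(x_1,x_2)=(x,y)$.

\begin{lemma}\label{lem_WKB}
Let $Q=P$ be normally hyperbolic and let $u(x,y)$ be local with $P_yu=0$.
Suppose that only terms with $|\alpha|\le N$ occur in (\ref{eqn_rho}) near
$w\in M$. Suppose also that
\begin{equation}\label{eqn_osc}
u(e^{-i\lambda S}f,e^{i\lambda S}b_{\lambda})=o(\lambda^{N-1}),
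\qquad\lambda\to\infty,
\end{equation}
for every smooth real $S$ defined on a sufficiently small neighbourhood of $w$
with $dS\in\Nu^+$, every test function $f$ and every bounded family of test
functions $b_{\lambda}$ on that neighbourhood. Then $c_{\alpha}=0$ near $w$
for $|\alpha|=N$. In particular $u=0$ if no point of $WF(u)$ has
$k_y\in\Nu^-$.
\end{lemma}
\begin{proof*}
As $\rho=[P_y,\Theta]u$ is annihilated by $(t(y)-t(x))^2$, only terms with
$\alpha_0\le1$ occur in (\ref{eqn_rho}).

Let $\xi\in\Nu^+$ be a covector at $w$. Geometrical optics provides, near $w$,
a solution $S$ of the eikonal equation with $dS(w)=\xi$ and an amplitude
$a_{\lambda}\sim a_0+\lambda^{-1}a_1+\ldots$ with $a_0$ nowhere zero, such
that $P^t(e^{i\lambda S}a_{\lambda})=O(\lambda^{-\infty})$ with all
derivatives. Let $\varphi$ be a cut-off with small support which equals $1$
near $w$. Choose a neighbourhood $U$ of $w$ such that $\varphi=1$ near
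$J^+(\overline U)\cap J^-(\overline U)$. The compact sets
$\supp d\varphi\cap J^{\pm}(\overline U)$ are then disjoint. Let $\varphi'$ be
a smooth function equal to $1$ near the future one and to $0$ near the past
one. By the proof of lemma \ref{lem_rho}, $\Theta u$ is supported where
$y\in J^+(x)$ and $(1-\Theta)u$ where $y\in J^-(x)$. So
$\Theta u=\varphi'(y)u$ near $U\times\supp d\varphi$. Write
$[P^t,\varphi](e^{i\lambda S}a_{\lambda})=\lambda e^{i\lambda S}b_{\lambda}$,
where the family $b_{\lambda}$ is bounded. For $f\in C_0^{\infty}(U)$ we find
\[
\rho(e^{-i\lambda S}f,\varphi e^{i\lambda S}a_{\lambda})
=\lambda\,u(e^{-i\lambda S}f,e^{i\lambda S}\varphi'b_{\lambda})
+O(\lambda^{-\infty})=o(\lambda^N).
\]
On the left-hand side the phases cancel, and (\ref{eqn_rho}) gives
\[
(-i\lambda)^N\sum_{|\alpha|=N}c_{\alpha}\big(fa_0(dS)^{\alpha}\big)
+O(\lambda^{N-1}).
\]
Hence $\sum_{|\alpha|=N}c_{\alpha}(dS)^{\alpha}=0$ on $U$.

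A homogeneous polynomial $p_0(\vec\xi)+\xi_0p_1(\vec\xi)$ that vanishes for
$\xi_0=|\vec\xi|$ is zero, as one sees on replacing $\vec\xi$ by $-\vec\xi$.
We can therefore choose finitely many covectors $\xi$, with phases $S_j$, such
that the matrix $((dS_j)^{\alpha})$, $|\alpha|=N$, $\alpha_0\le1$, is
invertible at $w$. It is then invertible near $w$, and the $c_{\alpha}$ with
$|\alpha|=N$ vanish there.

Under the last hypothesis of the lemma the left-hand side of (\ref{eqn_osc})
is $O(\lambda^{-\infty})$, because $(x,dS;y,-dS)\notin WF(u)$
(\cite{Duistermaat}, proposition 1.3.2). Descending induction on $N$ gives
$\rho=0$, and hence $u=0$.
\end{proof*}

\begin{theorem}\label{thm_wave}
Let $\omega$ be a causal Hadamard state with $(1\otimes Q)\omega_2=0$.
\begin{enumerate}
\item The field satisfies $Q\Phi=0$.
\item The state satisfies the $\mu$SC with light-like immersions.
\item If $D\ge3$, every $[\Phi(f),\Phi(h)]$ lies in the centre of $\pi(\U)$.
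In this case $\omega$ is a generalised free field state iff $\omega^T_4$ is
smooth, and then $\omega^T_n$ is smooth for all $n\neq2$.
\end{enumerate}
\end{theorem}
\begin{proof*}
We prove by induction on $n$ that $Q_i\Psi_n=0$ for all $i\le n$ and that
$WF(\Psi_n)\subset\Xi_n$. For $n=1$ we have
$\|\Psi_1(Q^tf)\|^2=\omega_2(\overline{Q^tf},Q^tf)=0$, and so
$WF(\Psi_1)\subset V^+\cap\Nu=\Nu^+$.

Assume both statements up to $n$. Let $\psi=\Psi_{n-1}(f)$ and $\chi\in\Do$,
and put
\[
u(x,y):=\langle\chi,(Q\Phi)(x)\Phi(y)\psi\rangle .
\]
Since $Q\Phi$ annihilates $\psi$, we have $Q_yu=0$, and causality shows that
$u$ is local. From $WF(\Psi_n)\subset\Xi_n$ we get
$WF(\Phi(\cdot)\psi)\subset\Nu^+$. By the Cauchy-Schwarz inequality no point
of $WF(u)$ has $k_y\in\Nu^-$. Lemma \ref{lem_WKB}, with $P=P_1$, shows that
$(P_2\cdots P_r)_yu=0$. Repeating this with $P_2,\ldots,P_r$ gives $u=0$. Thus
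$Q_{n+1}\Psi_{n+1}=0$, and the equations for $i\le n$ are inherited from
$\Psi_n$.

Next let $L$ be a Lie monomial of length $2\le m\le n+1$ and let $\chi\in\Hi$.
Then $\langle\chi,L\Omega\rangle$ is local and solves the equation in each
variable. Every term of $L\Omega$ ends in some $\Phi(x_i)\Omega$, so by lemma
\ref{lem_left} no singular point has all its covectors in $\Nu^-$. By lemma
\ref{lem_local}, and because $\Xi_m$ is closed, $WF(L\Omega)\subset\Xi_m$.
Proposition \ref{prop_PBW} now gives $WF(\Psi_{n+1})\subset\Xi_{n+1}$. This
completes the induction and proves the first item.

For the second item let $p\in WF(\omega_n)$. By lemma \ref{lem_left} each
$(x_j,k_j;\ldots;x_1,k_1)$ lies in $WF(\Psi_j)\cup\zs\subset\Xi_j$. So for
every $\gamma$ the partial sums
$s_j(\gamma):=\sum_{i\le j}a_{\gamma}(x_i,k_i)$ are non-negative. By
hermiticity the same applies to $-p$ in reversed order, so $s_n(\gamma)=0$.
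For each $\gamma$ let $i_1<i_2<\ldots$ be the indices with
$a_{\gamma}(x_i,k_i)\neq0$. Join $i_{\nu}$ to $i_{\nu+1}$ along $\gamma$, with
the covector field $s_{i_{\nu}}(\gamma)\xi_{\gamma}$. The resulting graph shows
that $p\in\Gamma_n^{ll}$.

Finally let $D\ge3$. The matrix elements of double commutators are local
solutions with $m=3$, so they vanish by lemma \ref{lem_local}. Hence
$L=[\Phi(x),\Phi(y)]$ is central. If $\omega^T_4$ is smooth, so is
$\tilde L\Omega$, by the proof of theorem \ref{thm_trunc}. Each
$\langle\chi,\tilde L\Omega\rangle$ is then a smooth local solution, so
$\tilde L\Omega=0$. Being central, $\tilde L$ vanishes on $\Do$. The remaining
statements follow from theorem \ref{thm_trunc}.
\end{proof*}
The restriction on the dimension in the third item is necessary. The chiral
stress tensor of the massless free field in two-dimensional Minkowski
spacetime satisfies the hypotheses with $Q=\Box$, but its commutator contains
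the stress tensor itself and is not central.

When the two-point distribution is that of a free field, positivity determines
the commutator up to one operator. Let $K=\Box+m^2+\xi R$, and let $E_K$ be the
commutator function of the free field, which is the kernel of $E$ for $Q=K$ up
to a conventional sign.

\begin{theorem}\label{thm_JS}
Let $D\ge3$ and let $\omega$ be a causal Hadamard state with
$(1\otimes K)\omega_2=0$ and $\omega_2(f,h)-\omega_2(h,f)=iE_K(f,h)$. Then
$K\Phi=0$, and there is a symmetric operator $Z$ in the centre of $\pi(\U)$
with $\omega(Z)=1$ and
\[
[\Phi(f),\Phi(h)]=iE_K(f,h)Z\qquad\mbox{for all }f,h .
\]
The canonical commutation relations hold iff $\omega(Z^2)=1$. In particular
they hold if $\pi(\U)$ has trivial centre.
\end{theorem}
\begin{proof*}
Theorem \ref{thm_wave} applies. For $\chi,\psi\in\Do$ put
$u_{\chi,\psi}(x,y):=\langle\chi,[\Phi(x),\Phi(y)]\psi\rangle$. These are
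local solutions, and their coefficients $c_{\alpha}$ are smooth by lemma
\ref{lem_local}. Let $U$ be open and relatively compact in a chart. The
$\chi\in\Hi$ for which $u_{\chi,\Omega}$ has only terms with $|\alpha|\le N$
on $U$ form a closed subspace. By Baire's theorem one $N$ works for all
$\chi$. By centrality $u_{\chi,A\Omega}=u_{A^*\chi,\Omega}$, so it works for
all $u_{\chi,\psi}$. Take the least such $N$ and suppose that $N\ge1$.

Lemma \ref{lem_rho} and the mapping property of $E$ give, for test functions
supported in $U$,
\[
|u_{\chi,\chi}(f,h)|\le C_{\chi}\|f\|_{L^2}\|h\|_{H^{N-1}},\qquad
|u_{\Omega,\Omega}(f,h)|\le C\|f\|_{L^2}\|h\|_{H^{-1}},
\]
where the second estimate uses $u_{\Omega,\Omega}=iE_K$. Let
$f_{\lambda}=e^{-i\lambda S}f$ and $h_{\lambda}=e^{i\lambda S}b_{\lambda}$ be
as in (\ref{eqn_osc}), with supports in $U$. Their $H^s$-norms are
$O(\lambda^s)$ for all real $s$. The proof of theorem \ref{thm_wave} showed
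that $WF(\Phi(\cdot)\psi)\subset\Nu^+$ for all $\psi\in\Do$, so
$\Phi(h_{\lambda})\psi$ and $\Phi(\bar f_{\lambda})\psi$ are
$O(\lambda^{-\infty})$. It follows that
\begin{eqnarray*}
\|\Phi(\bar h_{\lambda})\chi\|^2&=&
u_{\chi,\chi}(h_{\lambda},\bar h_{\lambda})+O(\lambda^{-\infty})
\ =\ O(\lambda^{N-1}),\\
\|\Phi(f_{\lambda})\Omega\|^2&=&
u_{\Omega,\Omega}(\bar f_{\lambda},f_{\lambda})+O(\lambda^{-\infty})
\ =\ O(\lambda^{-1}),\\
|u_{\chi,\Omega}(f_{\lambda},h_{\lambda})|&\le&
\|\Phi(\bar h_{\lambda})\chi\|\,\|\Phi(f_{\lambda})\Omega\|
+O(\lambda^{-\infty})\ =\ O(\lambda^{N/2-1}).
\end{eqnarray*}
The last bound is $o(\lambda^{N-1})$. By lemma \ref{lem_WKB} all terms of
order $N$ vanish on $U$, which contradicts the choice of $N$.

So $N=0$, and $u_{\chi,\psi}(x,y)=iz(x)E_K(x,y)$ for a smooth function $z$
depending on $\chi$ and $\psi$. The equation in $x$ says that $K(zv)=0$ for
all $v=E_Kh$. At a given point we can arrange $v=0$ with $dv$ arbitrary, so
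$dz=0$ and $z$ is constant. The commutation relation therefore holds with
$Z:=-i[\Phi(f_0),\Phi(h_0)]$, where $f_0,h_0$ are real and $E_K(f_0,h_0)=1$.
Finally $\|(Z-1)\Omega\|^2=\omega(Z^2)-1$, and a central operator that
annihilates $\Omega$ is zero.
\end{proof*}
The factor $Z$ cannot be omitted. The last example in section 5 of
\cite{Sanders} mixes a free field whose two-point distribution is twice that
of the vacuum with the zero field. It satisfies the hypotheses of theorem
\ref{thm_JS}, and $Z$ has the eigenvalues $2$ and $0$. The theorem shows that
such a fluctuating normalisation of the commutator is the only obstruction.

\section{Applications and outlook}\label{sec_appl}

The timelike tube theorem of \cite{SW1} is proved under the assumption of a
cyclic analytic vector. For a causal scalar field, theorem \ref{thm_analytic}
reduces this assumption to a property of the two-point distribution, whatever
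the dynamics. Its proof used causality only through the fact that every point
has a neighbourhood whose fields commute with those of some non-empty open
set, so it also applies to fields with this much weaker form of locality.

The states relevant for perturbation theory around a free field are the
Hadamard states whose truncated $n$-point distributions are smooth for
$n\neq2$ \cite{HollandsRuan}. By \cite{Sanders} the smoothness is automatic
once the field equation and the commutation relations are imposed. By theorem
\ref{thm_JS}, for $D\ge3$ these need not be imposed either. Among all causal
states of the Borchers-Uhlmann algebra, the states in question are singled out
by their two-point distribution and by the single equation $\omega(Z^2)=1$ for
their four-point distribution.

Two questions are not settled here. We do not know whether purity of the state
can replace the triviality of the centre in theorem \ref{thm_JS}. Secondly,
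theorem \ref{thm_wave} covers finitely many masses, whereas in Minkowski
spacetime Greenberg \cite{Greenberg} derives scalar commutation relations for
certain continuous mass distributions too. The second example of section
\ref{sec_examples} shows that the hypothesis of a curved analogue of his
theorem cannot be stable under smooth changes of the two-point distribution.

\end{document}
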